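# Isomorphism between isometric preduals of $\ell_1$ is a complete analytic equivalence relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We show that every analytic equivalence relation is Borel reducible to isomorphism between Banach spaces whose dual is isometric to $\ell_1$, and that every analytic quasi-order is Borel reducible to complemented embeddability between such spaces. The spaces used are all subspaces of a single space $C(K)$, with $K$ countable and compact.*

## 1. Introduction

This paper concerns the isomorphic classification of *$\ell_1$-preduals*, by which we always mean Banach spaces whose dual is **isometric** to $\ell_1$. We prove that this problem is as complex as the classification of all separable Banach spaces.

**1.1. Complete analytic relations.** Let $R$ and $R'$ be binary relations on standard Borel spaces. A *Borel reduction* of $R$ to $R'$ is a Borel map $f$ such that $xRy\Leftrightarrow f(x)R'f(y)$. Separable Banach spaces are coded as closed subspaces of $C([0,1])$, with the Effros–Borel structure. We call isomorphism on a class of spaces *complete analytic* if every analytic equivalence relation has a Borel reduction to isomorphism with values in that class.

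Ferenczi, Louveau and Rosendal [FLR] proved that isomorphism between all separable Banach spaces is complete analytic. Classical subclasses can be far simpler. By the theorems of Bessaga–Pełczyński [BP] and Milutin [M], the separable infinite-dimensional spaces $C(K)$ form $\aleph_1$ isomorphism classes, distinguished by one ordinal.

**1.2. Isomorphism types of $\ell_1$-preduals.** The basic $\ell_1$-preduals are the spaces $C(\alpha)$, $\omega\le\alpha<\omega_1$. Answering a question of Pełczyński, Benyamini and Lindenstrauss [BL] constructed in 1972 an $\ell_1$-predual which is not isomorphic to a complemented subspace of any $C(K)$; see also [AB]. Alspach [Al] found one which embeds in no $C(\alpha)$, $\alpha<\omega_1$, and Gasparis [G] gave a further family indexed by the countable ordinals. So the classification of $C(K)$ spaces does not cover the $\ell_1$-preduals, and the problem remained whether some other classification does.

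More is known about neighbouring problems. Among spaces whose dual is merely *isomorphic* to $\ell_1$, Bourgain and Delbaen [BD] found a continuum of isomorphism types. Kurka [K] used spaces of their kind to show that the isomorphism class of $c_0$ is not Borel. On the isometric side, Sabok [S] proved that affine homeomorphism of metrizable Choquet simplices is a complete orbit equivalence relation, and the isometry classes of the spaces $C(\alpha)$ are studied in [CDKR]. We know of no published lower bound for isomorphism between $\ell_1$-preduals beyond what the examples of the previous paragraph give.

**1.3. Complexity of isomorphism between $\ell_1$-preduals.** As in [FLR], we associate a space $X_T$ to each tree $T$ on $2\times\mathbb N$, and we recover from $X_T$ the analytic set coded by $T$. In [FLR] each infinite branch of $T$ spans a copy of some $\ell_p$. This is not possible in a subspace of $C(K)$ with $K$ countable.

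We build $X_T$ instead from a Markov chain on a *well-founded* tree. The elements of $T$ are placed side by side in that tree, and their order is recorded only in the transition probabilities. A complemented embedding is shown to respect enough finite chains of $T$ to produce an infinite branch.

Several ingredients have earlier sources. The transition probabilities form a representing matrix in the sense of Lazar and Lindenstrauss [LL]. Iterating averaging conditions to a large finite depth is an idea of [BL], and lower estimates for projections by accumulation of mass go back to Amir [Am]. Isolating one summand by treating the earlier and the later summands separately is used by Ferenczi and Galego [FG, Proposition 2.5] for subspaces of $\ell_p$.

**1.4. Organization of the paper.** In Section 2 we define the spaces $X_T$ and show that they are $\ell_1$-preduals (Lemma 2.1). Section 3 contains the main estimate, which holds for arbitrary operators between two of these spaces (Proposition 3.3). In Section 4 we apply it twice, to recover first the labels of a tree and then its branches (Proposition 4.3). Completeness follows (Theorem 4.5). Section 5 contains remarks and two open problems.

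**1.5. Notation.** Scalars are real. We write $X\simeq Y$ for isomorphism, and $X\stackrel{c}{\hookrightarrow}Y$ when $Y$ has a complemented subspace isomorphic to $X$. Elements of $\ell_1(D)$ are viewed as measures on $D$ and ordered pointwise; thus $|\phi|(F)=\sum_{z\in F}|\phi(z)|$. In a rooted tree, $w^-$ is the parent of $w$, and $w\preceq x$ means that $w$ is $x$ or an ancestor of $x$.

Let $\mathbf T=(2\times\mathbb N)^{<\omega}$. Its elements are pairs $t=(u,s)$ of sequences with a common length $|t|$. Let $\mathcal T$ be the compact space of non-empty subtrees of $\mathbf T$. For $T\in\mathcal T$ put
$$\mathrm p[T]=\{\xi\in2^\omega:\ \exists\beta\in\mathbb N^\omega\ \ \forall i\ \ (\xi|i,\beta|i)\in T\}.$$
We write $T\le T'$ if there is $\alpha\in\mathbb N^\omega$ such that $(u,s+\alpha|i)\in T'$ for every $(u,s)\in T$ of length $i$, the sum being coordinatewise.

## 2. A family of $\ell_1$-preduals indexed by trees

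Put $N_1=1$ and, for $j\ge2$,
$$\rho_j=(j!)^{-2},\qquad N_j=j^4(j!)^2N_{j-1}^2 .$$
Then
$$\rho_{j+1}\le\rho_j/j^2,\qquad N_j\rho_j=j^4N_{j-1}^2. \tag{1}$$
Fix an injection $\kappa$ of $2^{<\omega}$ into the odd integers $\ge3$ with $\kappa(u)>|u|$. For $t=(u,s)$ put $\kappa(t)=\kappa(u)$.

Given $T\in\mathcal T$, we construct a countable rooted tree $D_T$. Each node $w$ other than the root carries a weight $\rho(w)\in[0,1)$ and a finitely supported probability
$$P_w=(1-\rho(w))\,\delta_{w^-}+\rho(w)\,Q_w .$$
If $\rho(w)=0$ we call $w$ *plain*, and no $Q_w$ is needed.

The tree is assembled from *towers*. A tower of *colour* $j$ has a *spine*, which is a tree with levels $0,\dots,N_j$. The root of the spine is the *base* of the tower. Spine nodes of level less than $N_j$ are called *inner*, and their children in the same spine are their *successors*. Spine nodes of level $N_j$ have no children. Below, "infinitely many" means one for each element of $\mathbb N$.

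*Towers of odd colour $j\ge3$.* Each inner node $\tau$ has the following children:

- one plain child $\tau^*$ outside the spine, which has no children and is called a *bud of colour $j$*;
- infinitely many plain successors;
- infinitely many successors $w$ with $\rho(w)=\rho_j$ and $Q_w=\delta_{\tau^*}$.

We put $\Lambda(\tau)=\{\tau^*\}$.

*Towers of even colour $n\ge2$.* For each inner node $\tau$ and each $t\in T$ with $|t|\ge n$, we attach a copy $B(\tau,t)$ of the tower of odd colour $\kappa(t)$, making its base a plain child of $\tau$. Note that $\kappa(t)>n$. These copies are part of the even tower, but not of its spine. A *transversal at $\tau$* is a set
$$\{x_1,\dots,x_n\},\qquad x_i\in B(\tau,t_i),\qquad t_1\subsetneq t_2\subsetneq\dots\subsetneq t_n .$$
The node $\tau$ has the following successors:

- infinitely many plain ones;
- for each transversal $\{x_1,\dots,x_n\}$ at $\tau$, infinitely many successors $w$ with $\rho(w)=\rho_n$ and $Q_w=\frac1n\sum_i\delta_{x_i}$.

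We let $\Lambda(\tau)$ be the set of all buds in $\bigcup_tB(\tau,t)$. In any one tower, odd or even, the sets $\Lambda(\tau)$ for distinct inner nodes $\tau$ of its spine are disjoint.

Finally, $D_T$ consists of a root $o$ and, for every even $n\ge2$, infinitely many towers of colour $n$, whose bases are plain children of $o$. It has no infinite branch.

Write $D=D_T$. Consider the Markov chain on $D$ which jumps from $w\ne o$ with law $P_w$ and stops at $o$. It passes from $w$ to $w^-$ in one of three ways: directly, through the bud $(w^-)^*$, or by jumping into some $B(w^-,t)$ and moving through that tower to its base. Hence:

- (M1) From a given node only finitely many nodes can be reached, and no node is visited twice.
- (M2) If $w\preceq x$, the chain started at $x$ surely visits $w$, and before doing so it visits only descendants of $w$.

Let $e_z(x)$ be the probability that the chain started at $x$ visits $z$, with $e_z(z)=1$. We define
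$$X_T=\overline{\operatorname{span}}\{e_z:z\in D\}\subset\ell_\infty(D).$$

Call a non-empty set $\Gamma\subset D$ *closed* if it contains the support of $P_w$ for each $w\in\Gamma\setminus\{o\}$. A closed set contains the ancestors of its elements. By (M1), the finite closed sets form a directed family covering $D$.

For $\Gamma$ closed, let $H_\Gamma\delta_x$ be the law of the first point of $\Gamma$ visited by the chain started at $x$. This defines a positive norm-one projection $H_\Gamma$ of $\ell_1(D)$ onto $\ell_1(\Gamma)$. Let $\pi_\Gamma x$ be the largest node $\preceq x$ belonging to $\Gamma$. If $x\notin\Gamma$, let $w_\Gamma(x)$ be the child $w$ of $\pi_\Gamma x$ with $w\preceq x$. By (M2),
$$H_\Gamma\delta_x=H_\Gamma P_w=(1-\rho(w))\,\delta_{\pi_\Gamma x}+\rho(w)H_\Gamma Q_w,\qquad w=w_\Gamma(x). \tag{2}$$

Put $S_\Gamma f(x)=\langle H_\Gamma\delta_x,f\rangle$. If $z\in\Gamma$, the Markov property gives $S_\Gamma e_z=e_z$. If $z\notin\Gamma$, then $e_z$ vanishes on $\Gamma$, so $S_\Gamma e_z=0$. Thus $S_\Gamma$ is a norm-one projection of $X_T$ onto $\overline{\operatorname{span}}\{e_z:z\in\Gamma\}$, and restriction to $\Gamma$ is an isometry on its range.

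When $\Gamma$ is finite this isometry is onto $\ell_\infty(\Gamma)$. Indeed, by (M1) the matrix $(e_z(x))_{z,x\in\Gamma}$ is triangular in a suitable ordering, with diagonal entries $1$. Along the finite closed sets, $S_\Gamma$ and $H_\Gamma$ converge strongly to the identity of $X_T$ and of $\ell_1(D)$ respectively.

**Lemma 2.1:** *The natural pairing identifies $X_T^*$ isometrically with $\ell_1(D)$, and $S_\Gamma^*=H_\Gamma$. Moreover $X_T$ is isometric to a subspace of $C(K)$ for a countable compact space $K$.*

*Proof.* An element of $\ell_1(D)$ supported on a finite closed set $\Gamma$ attains its $\ell_1$-norm on the unit ball of $S_\Gamma X_T$. So $\ell_1(D)$ embeds isometrically into $X_T^*$. Let $K$ be the weak\* closure of $\{\delta_x:x\in D\}$, which is compact and metrizable. We claim that each element of $K$ is a finitely supported measure with rational masses.

Let $(x_m)$ be a sequence in $D$. As $D$ has no infinite branch, we may pass to a subsequence which is either constant, or satisfies $w_m\preceq x_m$ for distinct children $w_m$ of one node $\tau$. In the second case (2) shows that, for each finite closed $\Gamma$, we have $H_\Gamma(\delta_{x_m}-P_{w_m})=0$ for large $m$. Hence $\delta_{x_m}-P_{w_m}\to0$ weak\*.

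If $P_{w_m}$ is constant on a subsequence, the limit has the required form. Otherwise $\tau$ is an inner node of a tower of even colour $n$, and we may assume that
$$P_{w_m}=(1-\rho_n)\delta_\tau+\frac{\rho_n}{n}\sum_{i=1}^n\delta_{x_{m,i}},\qquad x_{m,i}\in\bigcup_tB(\tau,t).$$
This last case cannot occur for a sequence in $\bigcup_tB(\tau,t)$. So, on a further subsequence, each $(\delta_{x_{m,i}})_m$ has a limit of the required form. This proves the claim.

Thus $K$ is a countable subset of $\ell_1(D)$, and evaluation embeds $X_T$ isometrically into $C(K)$. By the Hahn–Banach and Riesz theorems, every element of $X_T^*$ is an absolutely convergent combination of elements of $K$, and so lies in $\ell_1(D)$. The formula for $S_\Gamma^*$ is immediate. ∎

**Lemma 2.2:** *Let $T,T'\in\mathcal T$.*

(1) *If $T\le T'$, then $X_T$ is isometric to a $1$-complemented subspace of $X_{T'}$.*

(2) *The map $T\mapsto X_T$ is Borel, as a map into the subspaces of $X_{\mathbf T}$.*

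(3) *If $X_T\stackrel{c}{\hookrightarrow}X_{T'}$ and $X_{T'}\stackrel{c}{\hookrightarrow}X_T$, then $X_T\simeq X_{T'}$.*

*Proof.* (1) Translation of the second coordinate by $\alpha$ is an order embedding of $T$ into $T'$ which preserves length and $\kappa$. It induces an isomorphism of $D_T$, with its transition probabilities, onto a closed subset $\Gamma$ of $D_{T'}$. Then $X_T$ is isometric to $S_\Gamma X_{T'}$.

(2) In particular $X_T$ is identified with $\overline{\operatorname{span}}\{e_z:z\in D_T\}\subset X_{\mathbf T}$. For fixed $z\in D_{\mathbf T}$, the condition $z\in D_T$ says that $T$ contains a certain finite set. Hence the set of $T$ for which $X_T$ meets a given open subset of $X_{\mathbf T}$ is open.

(3) We have $e_o=1$, and for $z\neq o$ the function $e_z$ is supported in the even tower containing $z$. So $X_T=\mathbb Re_o\oplus Z$, where $Z$ is a $c_0$-sum of non-zero spaces, each repeated infinitely often. Therefore $Z\simeq Z\oplus Z$. Also $Z$ contains a complemented copy of $c_0$, so $X_T\simeq Z$. Thus each $X_T$ is isomorphic to its square, and Pełczyński's decomposition method applies. ∎

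## 3. Operators between the spaces $X_T$

In this section we fix $T,T'\in\mathcal T$ and write $D=D_T$, $D'=D_{T'}$. We start with one lemma about $D$ and one about $D'$.

**Lemma 3.1:** *If $J$ is a finite set of buds lying in one tower of colour $j$ in $D$, then for all choices of signs*
$$\Big\|\sum_{v\in J}\pm e_v\Big\|\le1+\rho_j|J| .$$

*Proof.* By the Markov property at the first visit to the tower, it suffices to bound $\sum_{v\in J}e_v(x)$ for $x$ in the tower. We check that $e_v(x)\le\rho_j$ whenever $v\ne x$.

Let $j$ be odd and $v=\tau^*$. The chain started at $x$ can reach $v$ only by a jump from a successor of $\tau$. It visits at most one such successor, and the jump has probability at most $\rho_j$.

Let $j$ be even and $v\in B(\tau,t)$. If $x\in B(\tau,t)$, the odd case gives $e_v(x)\le\rho_{\kappa(t)}\le\rho_j$. Otherwise the chain can enter $B(\tau,t)$ only by a jump from a successor of $\tau$, which again has probability at most $\rho_j$. ∎

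For $j\ge2$, let $\mathcal Q_j$ be the set of sums $\sum_wc_wQ_w$, where $w$ ranges over the nodes of $D'$ of weight $\rho_j$, $c_w\ge0$ and $\sum_wc_w\le1$. For a closed set $\Gamma\subset D'$, say that $y\in D'$ is *$(j,\Gamma)$-fine* if $y\in\Gamma$ or $\rho(w_\Gamma(y))\le\rho_j$. By (2), such a node satisfies
$$\|H_\Gamma\delta_y-\delta_{\pi_\Gamma y}\|\le2\rho_j. \tag{3}$$
The point of the next lemma is that the set $Z_j(x)$ does not depend on $\Gamma$.

**Lemma 3.2:** *For $j\ge2$ and $x\in D'$ there is a set $Z_j(x)\subset D'$, with at most $3j^2N_{j-1}^2$ elements, having the following property. For every closed $\Gamma\subset D'$ there are $Q\in\mathcal Q_j$ and a positive $r\in\ell_1(D')$ with $\|r\|\le\rho_{j+1}$ such that*
$$H_\Gamma\delta_x\le\sum_{\substack{y\in Z_j(x)\\ y\ (j,\Gamma)\text{-fine}}}\delta_{\pi_\Gamma y}\;+\;\rho_jQ+r .$$

*Proof.* Let $W$ be the set of nodes $w$ with $\rho(w)>\rho_j$ which the chain started at $x$ can visit. Put
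$$Z_j(x)=\{x\}\cup\bigcup_{w\in W}\operatorname{supp}P_w .$$
If $x=o$, or if $x$ lies in an even tower of colour at least $j$, then $W$ is empty. Suppose that $x$ lies in a tower of even colour $n<j$, and put $N=N_{j-1}$. At most $N$ nodes of $W$ lie on the spine of that tower. The chain can visit at most $1+nN\le jN$ odd towers, each with only one possible first point. Each of these contributes at most $N$ nodes to $W$. So $|W|\le N+jN^2\le2jN^2$. For $w\in W$ the support of $P_w$ has at most $j$ points, and the bound on $|Z_j(x)|$ follows.

Now fix $\Gamma$. If $y\in Z_j(x)$ is not fine, then $w=w_\Gamma(y)$ belongs to $W$, and by (2)
$$H_\Gamma\delta_y=\sum_zP_w(z)H_\Gamma\delta_z .$$
Every $z$ occurring here belongs to $Z_j(x)$ and is reached from $y$ in at least one step. By (M1) this substitution can be repeated only finitely often. So $H_\Gamma\delta_x$ is a convex combination of measures $H_\Gamma\delta_y$ with $y\in Z_j(x)$ fine. It therefore suffices to prove, for fine $y$, that
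$$H_\Gamma\delta_y\le\delta_{\pi_\Gamma y}+\rho_jQ+r \tag{4}$$
with $Q$ and $r$ as in the statement.

This is clear if $y\in\Gamma$. Otherwise put $w=w_\Gamma(y)$ and $\tau=w^-=\pi_\Gamma y$. If $\rho(w)<\rho_j$, then $\rho(w)\le\rho_{j+1}$, and (4) follows from (2). If $\rho(w)=\rho_j$ and $j$ is odd, then $H_\Gamma Q_w$ is either $Q_w$ or $\delta_\tau$, and (4) follows again.

Finally let $\rho(w)=\rho_j$ with $j$ even. Write $Q_w=\frac1j\sum_i\delta_{x_i}$ with $x_i\in B(\tau,t_i)$. We have $\tau\in\Gamma$, and all weights in $B(\tau,t_i)$ are at most $\rho_{j+1}$. So (2) gives
$$H_\Gamma\delta_{x_i}\le\delta_{\pi_\Gamma x_i}+r_i,\qquad r_i\ge0,\quad\|r_i\|\le\rho_{j+1}.$$
Either $\pi_\Gamma x_i=\tau$, and we put $x_i'=x_i$, or $\pi_\Gamma x_i\in B(\tau,t_i)$, and we put $x_i'=\pi_\Gamma x_i$. The points $x_i'$ form a transversal at $\tau$, so $Q=\frac1j\sum_i\delta_{x_i'}$ belongs to $\mathcal Q_j$. We obtain $H_\Gamma Q_w\le\delta_\tau+Q+\frac1j\sum_ir_i$, and (2) yields (4). ∎

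For the rest of the section, let
$$U:X_T\to X_{T'},\qquad V:X_{T'}\to X_T$$
be operators of norm at most $C$, where $C\ge1$. For a bud $v$ and an inner node $\tau$ of $D$, put
$$O_v=\Big\{z\in D':|Ue_v(z)|\ge\frac1{4C}\Big\},\qquad O(\tau)=\bigcup_{v\in\Lambda(\tau)}O_v .$$

**Proposition 3.3:** *The spine of every tower of $D$ of colour $j\ge100C^3$ has an inner node $\tau$ with the following property. For every successor $w$ of $\tau$ there is $Q\in\mathcal Q_j$ such that*
$$|V^*P_w|(F)\le\rho_j\Big(C\,Q(F)+\frac1j\Big)\quad\text{for all }F\subset O(\tau). \tag{5}$$

*Proof.* Suppose not. Then every inner node of the spine has a *bad* successor, that is, one for which no $Q\in\mathcal Q_j$ satisfies (5). Put $N=N_j$ and $\eta=\rho_j/(10j)$. We construct a path $\tau_0,\dots,\tau_N$ in the spine, starting at the base.

Given $\tau_l$ with $l<N$, take a bad successor $w_l$ and put $\phi_l=V^*P_{w_l}\in\ell_1(D')$. Choose finite sets $F_l\subset O(\tau_l)$ and $J_l\subset\Lambda(\tau_l)$ with
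$$|\phi_l|(O(\tau_l)\setminus F_l)\le\eta,\qquad F_l\subset\bigcup_{v\in J_l}O_v .$$
Next choose a finite closed set $\Gamma_l\subset D'$ such that, writing $H_l,S_l,\pi_l$ for the associated maps,
$$\|H_l\phi_l-\phi_l\|\le\eta,\qquad\|S_lUe_v-Ue_v\|\le\frac1{16C}\quad(v\in J_l). \tag{6}$$
Since $VS_l$ has finite rank, there is a finite closed set $G_l\subset D$ containing $w_l$ with
$$\|(I-S_{G_l})VS_l\|\le\eta. \tag{7}$$
Infinitely many successors of $\tau_l$ have the same transition probability as $w_l$. Let $\tau_{l+1}$ be one of them lying outside $G_l$. This completes the construction.

Put $\phi=V^*\delta_{\tau_N}$, so that $\|\phi\|\le C$. By (2) we have $H_{G_l}\delta_{\tau_N}=P_{w_l}$. Taking adjoints in (7) gives $\|H_l\phi-H_l\phi_l\|\le\eta$, and hence
$$\|H_l\phi-\phi_l\|\le2\eta\qquad(l<N).$$

Apply Lemma 3.2 with $\Gamma=\Gamma_l$ to each $x\in D'$, multiply by $|\phi(x)|$ and sum. We get
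$$|H_l\phi|\le m_l+C\rho_jQ^l+r_l,\qquad\text{where}\quad m_l=\sum_x|\phi(x)|\sum_{\substack{y\in Z_j(x)\\ y\ (j,\Gamma_l)\text{-fine}}}\delta_{\pi_ly}.$$
Here $Q^l\in\mathcal Q_j$, and $\|r_l\|\le C\rho_{j+1}\le\eta$ by (1). Therefore, for every $F\subset O(\tau_l)$,
$$|\phi_l|(F)\le\eta+|\phi_l|(F\cap F_l)\le4\eta+m_l(F_l)+C\rho_jQ^l(F).$$
As $w_l$ is bad, it follows that
$$m_l(F_l)>\frac{\rho_j}j-4\eta>\frac{\rho_j}{2j}\qquad(l<N). \tag{8}$$

We now bound $\sum_lm_l(F_l)$ from above. Fix $y\in D'$. Let $L$ be the set of $l<N$ such that $y$ is $(j,\Gamma_l)$-fine and $\pi_ly\in F_l$. For $l\in L$ choose $v_l\in J_l$ with $\pi_ly\in O_{v_l}$. Note that $\rho_j\le1/j\le1/(100C^2)$. By (3) and (6),
$$|Ue_{v_l}(y)|\ge|\langle H_l\delta_y,Ue_{v_l}\rangle|-\frac1{16C}\ge\frac1{4C}-2C\rho_j-\frac1{16C}\ge\frac1{8C}.$$
The buds $v_l$ are distinct, since the sets $\Lambda(\tau_l)$ are disjoint. With suitable signs, Lemma 3.1 gives
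$$\frac{|L|}{8C}\le\Big\|U\sum_{l\in L}\pm e_{v_l}\Big\|\le C(1+\rho_j|L|)\le C+\frac{|L|}{16C}.$$
So $|L|\le16C^2$ for every $y$. By the definition of $m_l$,
$$\sum_{l<N}m_l(F_l)\le C\cdot3j^2N_{j-1}^2\cdot16C^2 .$$
By (8) and (1) the same sum is at least $j^3N_{j-1}^2/2$. Hence $j\le96C^3$, a contradiction. ∎

A first consequence is that complemented embeddings recognize large odd colours. For a bud $v$ of $D$, put $a_v=V^*(\delta_v-\delta_{v^-})$, so that $\|a_v\|\le2C$.

**Corollary 3.4:** *Assume that $VU=I$. Every tower of $D$ of odd colour $j\ge100C^3$ contains a bud $v$ such that*
$$|a_v|(F)\ge\frac1{3C}$$
*for some finite set $F\subset O_v$ consisting of buds of $D'$ of colour $j$.*

*Proof.* Let $\tau$ be given by Proposition 3.3 and put $v=\tau^*$, so that $O(\tau)=O_v$. Since $e_v(v)=1$ and $e_v(\tau)=0$,
$$1=\langle a_v,Ue_v\rangle\le\frac{2C}{4C}+C|a_v|(O_v).$$
Thus $|a_v|(O_v)\ge1/(2C)$.

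Let $E$ be the set of points of $O_v$ which are not buds of colour $j$. Every $Q\in\mathcal Q_j$ vanishes on $E$. If $w$ is a successor of $\tau$ of weight $\rho_j$ and $w'$ is a plain one, then $V^*P_w-V^*P_{w'}=\rho_ja_v$. So (5) gives $|a_v|(E)\le2/j\le1/(50C)$. Hence $|a_v|(O_v\setminus E)>1/(3C)$, and a large enough finite subset of $O_v\setminus E$ will do. ∎

## 4. Reduction of analytic relations to isomorphism between $\ell_1$-preduals

To pass from colours to branches we need two lemmas on sequences of measures. The first is a special case of Rosenthal's disjointification lemma. The second is a compactness argument of the kind found in Pták's lemma [P].

**Lemma 4.1: (Rosenthal [R])** *Let $(a_i)$ be a bounded sequence in $\ell_1(D')$, let $(F_i)$ be pairwise disjoint subsets of $D'$, and let $\varepsilon>0$. There is an infinite set $M$ of indices such that $|a_i|(F_k)\le\varepsilon$ for all distinct $i,k\in M$.*

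**Lemma 4.2:** *Let $\Sigma\subset\mathbf T$ be a tree with no infinite branch, and let $M\subset\mathbb N$ be infinite. For $i\in M$, let $\mu_i$ be a positive measure supported on finitely many elements of $\Sigma$ of length $i$, with $\sup_i\|\mu_i\|<\infty$. Let $W_i$ be the set of elements of $\Sigma$ which extend some element of $\operatorname{supp}\mu_i$. Then for every $\varepsilon>0$ there is an infinite $M'\subset M$ such that $\mu_k(W_i)\le\varepsilon$ for all $i<k$ in $M'$.*

*Proof.* Otherwise Ramsey's theorem gives an infinite $M'\subset M$ with $\mu_k(W_i)>\varepsilon$ for all $i<k$ in $M'$. Define $\theta:\Sigma\to2^{M'}$ by $\theta(t)=\{i\in M':t\in W_i\}$. Let $\mu$ be a weak\* cluster point of the images under $\theta$ of the measures $\mu_k$, $k\in M'$. It is a finite measure carried by the closure of $\theta(\Sigma)$.

For each $i\in M'$, the clopen set $\{I\subset M':i\in I\}$ has $\mu$-measure at least $\varepsilon$. So the upper limit of these sets has positive measure, and some infinite set $I$ lies in the closure of $\theta(\Sigma)$. Consequently, for each $m$ there is a chain in $\Sigma$ which meets $\operatorname{supp}\mu_i$ for all $i\in I$ with $i\le m$. These supports are finite, so König's lemma gives an infinite branch of $\Sigma$, a contradiction. ∎

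**Proposition 4.3:** *If $X_T\stackrel{c}{\hookrightarrow}X_{T'}$, then $\mathrm p[T]\subset\mathrm p[T']$.*

*Proof.* Choose $U$, $V$ and $C$ as in Section 3, with $VU=I$. Suppose that $\xi\in\mathrm p[T]\setminus\mathrm p[T']$. Then $T$ has a branch $t_i=(\xi|i,\beta|i)$, $i\in\mathbb N$, while
$$\Sigma=\{(u,s)\in T':u\subset\xi\}$$
has no infinite branch.

Fix an even $n\ge100C^3$ and a tower of colour $n$ in $D$. Let $\tau$ be the node of its spine given by Proposition 3.3. For each $i\ge n$, apply Corollary 3.4 to $B(\tau,t_i)$, whose colour is $\kappa(t_i)>n$. We obtain a bud $v_i\in B(\tau,t_i)$, the measure $a_i=a_{v_i}$, and a finite set $F_i$ of buds of $D'$ of colour $\kappa(t_i)$, such that
$$F_i\subset O_{v_i}\subset O(\tau),\qquad|a_i|(F_i)\ge\frac1{3C}.$$
The sets $F_i$ are pairwise disjoint, because their colours differ.

Each $z\in F_i$ lies in a unique odd tower $B(\tau',t)$ of $D'$, and we put $t(z)=t$. Since $\kappa$ is injective on $2^{<\omega}$, the first coordinate of $t(z)$ is $\xi|i$. So $t(z)$ is an element of $\Sigma$ of length $i$. Let $\mu_i$ be the image under $z\mapsto t(z)$ of the restriction of $|a_i|$ to $F_i$, and define $W_i$ as in Lemma 4.2. Discarding points at which $a_i$ vanishes, we may assume that $t(z)\in\operatorname{supp}\mu_i$ for all $z\in F_i$.

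Put $\varepsilon=1/(12Cn)$. By Lemmas 4.1 and 4.2 there is a set $M$ of exactly $n$ indices such that
$$|a_i|(F_k)\le\varepsilon\quad(i\ne k\text{ in }M),\qquad\mu_k(W_i)\le\varepsilon\quad(i<k\text{ in }M).$$
For $k\in M$, let $F_k'$ be the set of $z\in F_k$ such that $t(z)\notin W_i$ for all $i\in M$ with $i<k$. Put
$$F=\bigcup_{k\in M}F_k',\qquad a=\sum_{i\in M}a_i .$$
For each $k\in M$ we have $|a|(F_k')\ge\frac1{3C}-2n\varepsilon=\frac1{6C}$. Hence
$$|a|(F)\ge\frac n{6C}. \tag{9}$$

By construction there are no $z,z'\in F$ with $t(z)\subsetneq t(z')$. So $F$ meets each transversal of $D'$ in at most one point, and
$$Q(F)\le\frac1n\qquad\text{for all }Q\in\mathcal Q_n. \tag{10}$$

In $D$, on the other hand, both $\{v_i:i\in M\}$ and $\{v_i^-:i\in M\}$ are transversals at $\tau$. Let $w$ and $w'$ be corresponding successors of $\tau$. Then
$$V^*P_w-V^*P_{w'}=\frac{\rho_n}n\,a .$$
Since $F\subset O(\tau)$, we may apply (5) to $w$ and to $w'$. With (10), this gives $|a|(F)\le2(C+1)\le4C$. By (9) we get $n\le24C^2$, contrary to the choice of $n$. ∎

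The last ingredient is a normal form for analytic quasi-orders, of which we state only the part we use. The deduction of completeness from it follows [FLR].

**Theorem 4.4: (Louveau–Rosendal [LR])** *Let $R$ be an analytic quasi-order on $2^\omega$. There is a tree $\Theta$ on $2\times2\times\mathbb N$ such that:*

(a) *$xRy$ if and only if there is $\alpha\in\mathbb N^\omega$ with $(x|i,y|i,\alpha|i)\in\Theta$ for all $i$;*

(b) *$(u,u,s)\in\Theta$ for all $(u,s)\in\mathbf T$;*

(c) *if $(u,u',s)\in\Theta$ and $(u',u'',s')\in\Theta$, then $(u,u'',s+s')\in\Theta$.*

**Theorem 4.5:** *Isomorphism between isometric preduals of $\ell_1$ is complete analytic, and every analytic quasi-order is Borel reducible to complemented embeddability between them.*

*More precisely, there is a countable compact space $K$ with the following property. For every analytic quasi-order $R$ on $2^\omega$, there is a Borel map $x\mapsto X(x)$ into the subspaces of $C(K)$ with dual isometric to $\ell_1$, such that the following are equivalent for all $x,y\in2^\omega$:*

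(1) *$xRy$.*

(2) *$X(x)$ is isometric to a $1$-complemented subspace of $X(y)$.*

(3) *$X(x)\stackrel{c}{\hookrightarrow}X(y)$.*

*If $R$ is an equivalence relation, they are also equivalent to:*

(4) *$X(x)\simeq X(y)$.*

*Proof.* Let $K$ be given by Lemma 2.1 for $X_{\mathbf T}$. With $\Theta$ as in Theorem 4.4, put
$$T_x=\{(u,s)\in\mathbf T:(u,x|i,s)\in\Theta,\text{ where }i=|u|\},\qquad X(x)=X_{T_x}.$$
The map $x\mapsto T_x$ is continuous. So $x\mapsto X(x)$ is Borel by Lemma 2.2, and its values are $\ell_1$-preduals by Lemma 2.1.

If $xRy$, take $\alpha$ as in (a). By (c), $\alpha$ witnesses $T_x\le T_y$, and Lemma 2.2 gives (2). Clearly (2) implies (3). Assume (3). By (b) we have $x\in\mathrm p[T_x]$, so $x\in\mathrm p[T_y]$ by Proposition 4.3. By (a) this means that $xRy$.

If $R$ is symmetric, then (1) gives complemented embeddings in both directions, and (4) follows from Lemma 2.2. Conversely (4) implies (3).

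Finally, every standard Borel space is Borel isomorphic to a Borel subset of $2^\omega$, and a relation on such a subset may be extended by equality outside it. This gives the first assertion of the theorem. ∎

## 5. Final remarks and open problems

**Remark 5.1:** Let $E_1$ be the relation of eventual equality of real sequences. It is not Borel reducible to the orbit relation of any Borel action of a Polish group [KL]. By Theorem 4.5, the $\ell_1$-preduals therefore admit no Borel classification up to isomorphism by such orbits, and in particular none by countable structures. Applying the theorem to a relation with a non-Borel class, we also find $T_0$ such that $\{T\in\mathcal T:X_T\simeq X_{T_0}\}$ is not Borel.

**Remark 5.2:** Since $e_o=1$ belongs to $X_T$, the probabilities on $D_T$ form a weak\* compact convex set $\Delta_T\subset X_T^*$. It is a base of the positive cone of $\ell_1(D_T)$, hence a metrizable Choquet simplex, and $X_T$ is the space of all continuous affine functions on $\Delta_T$. So Theorem 4.5 holds for the spaces of continuous affine functions on simplices with countably many extreme points. When the extreme points also form a closed set, these are $C(K)$ spaces and are classified by [BP].

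**Remark 5.3:** The spaces in Theorem 4.5 can be chosen so that they all have the same subspaces up to isomorphism. The countable compact space $K$ is homeomorphic to a well-founded tree with its cone topology. Attach infinitely many copies of that tree to the root of $D_T$, with all nodes plain. This adds only trivial cases to the proofs above, and replaces $X_T$ by an $\ell_1$-predual isomorphic to $X_T\oplus C(K)$. Each of these spaces contains $C(K)$ and embeds in it isomorphically.

**Problem 5.4:** The space of [BL] is a subspace of $C(\omega^\omega)$, whereas our construction uses a countable compact space of larger height. Is isomorphism already complete analytic for the $\ell_1$-preduals contained in $C(\omega^\omega)$?

**Problem 5.5:** What is the complexity of Lipschitz isomorphism between $\ell_1$-preduals? These spaces fail the Radon–Nikodým property, so the usual differentiation argument does not reduce the question to Theorem 4.5.
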